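\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathcal{Z}}

\title{Flat States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study entanglement distillation from bipartite states whose largest and smallest eigenvalues have a bounded ratio. Johnston and Lovitz ask whether some ratio above $1$ rules out distillation in all dimensions, and whether the one-copy threshold, which is $3$, persists for many copies. We answer the first question affirmatively when one party is restricted to stabilizer operations. Ratio at most $2$ then suffices, for any number of copies and with arbitrary postselection. We also prove two results for unrestricted protocols. First, every state with positive distillable key is activated by states of ratio arbitrarily close to $1$, so the dimension-free thresholds for entanglement and for secret key coincide. Second, every ratio above $1+\sqrt2$ is attained by a state that becomes distillable when combined with a state of zero key. Hence the certificates behind the known examples of NPT bound entanglement cannot reach the one-copy threshold. For unrestricted protocols, the two questions themselves remain open.
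\end{abstract}

\section{Introduction}
\label{sec:1}

Consider two parties, Alice and Bob, who share many copies of a noisy quantum state and would like to extract Bell pairs by local operations and classical communication. Suppose that we know only the eigenvalues of the state. When can we conclude that they will fail? The simplest measure of noise is the ratio of the largest eigenvalue to the smallest, and we informally call a state \emph{flat} when this ratio is small. Johnston and Lovitz \cite{JL} show that a ratio of at most $3$ rules out distillation from one copy in every dimension. For many copies, their guarantee is a ratio of about $1+1/\sqrt{5m}$, where $m$ is the smaller local dimension. They ask whether a constant larger than $1$ works in all dimensions. They also ask whether every spectrum that is safe for one copy is safe for all copies, which would imply the conjecture of \cite{DSSTT,DCLB} on Werner states.

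In this paper, we settle the first question for protocols in which one party uses stabilizer operations, and we prove two activation theorems that bear on both questions for general protocols. We do not settle either question for general protocols.

The main obstacle is postselection. A flat state is a mixture of white noise and another state, so each copy can be thought of as erased with some probability. A qubit cannot be recovered from both a set of copies and its complement, so heavy erasure prevents reliable transmission. But the parties may condition on an event of exponentially small probability, and under such conditioning the erasures can disappear. This is why an erased Bell pair is distillable at every erasure probability below $1$.

Our first result (Theorem~\ref{thm:1}) rests on the observation that flatness prevents this. If the ratio is at most $2$, then under every postselection, erasing one more copy can only increase the weight of a configuration. Harris's inequality then lets us apply the no-cloning argument inside the postselected ensemble. We conclude that if Alice uses stabilizer operations, every two-qubit output is separable. Bob's operations, the local dimensions and the number of copies are arbitrary. The class includes the usual recurrence and hashing protocols.

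Our second result (Theorem~\ref{thm:2}) shows that flat states are nevertheless strong activators. Every state from which a secret key can be distilled becomes distillable with the help of a single state of ratio arbitrarily close to $1$. It follows that, for each $R>1$, all states of ratio at most $R$ are undistillable if and only if all of them have zero key. Although bound entangled states can yield a key \cite{HHHO}, the two tasks have the same dimension-free threshold.

Our third result (Theorem~\ref{thm:3}) shows that the one-copy threshold is not robust. For every $R>1+\sqrt2$ we construct a state of ratio $R$, and a second state of zero key, whose tensor product is distillable. For $R\le3$, no state with the spectrum of the first can be distilled from one copy. The second state belongs to the certified family of \cite{Faisal,BHPTW}, which is closed under tensor products. The first state therefore lies outside this family, and the method of \cite{JL} cannot be extended to ratios above $1+\sqrt2$.

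\vspace{3mm}
\noindent\textbf{Related Literature}
\vspace{2mm}

This paper contributes to the literature on bound entanglement, which begins with \cite{HHH98}. States with positive partial transpose (PPT) are undistillable. Whether some states with non-positive partial transpose (NPT) are undistillable was open until Faisal \cite{Faisal} gave a one-copy certificate that applies to any number of copies. Building on the zero-key construction of \cite{OpenAI}, it is shown in \cite{Faisal,BHPTW} that certified states also have zero key. The closest work to ours is \cite{JL}, whose spectral criteria place a ball of states inside the certified family. The radius of that ball tends to zero with the dimension.

The ingredients of Theorem~\ref{thm:1} are the no-cloning argument for erasures \cite{BDS}, the cleaning lemma for stabilizer codes \cite{BT}, and Harris's inequality \cite{Harris}. Our contribution is to combine them under postselection.

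Activation of bound entanglement goes back to \cite{HHH99}. Vollbrecht and Wolf \cite{VW} show that every NPT state is activated by PPT states whose entanglement is arbitrarily small, in a sense that does not control the eigenvalue ratio. We use the same device of contracting two states by local projections onto maximally entangled vectors. Theorem~\ref{thm:2} also uses the description of secret key by twisted coherences \cite{HHHO}. Theorem~\ref{thm:3} uses the encoding of a qubit in four Majorana operators \cite{Kitaev}, and it applies Faisal's certificate one fermionic mode at a time.

Section~\ref{sec:2} gives the definitions and the results that we quote. Section~\ref{sec:3} treats stabilizer protocols, Section~\ref{sec:4} treats secret key, and Section~\ref{sec:5} constructs the activation by a zero-key state. Section~\ref{sec:6} discusses what remains open, and Section~\ref{sec:7} concludes. The longer proofs are in the Appendix.

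\section{Flat States}
\label{sec:2}

\subsection{States and Distillation}

All spaces are finite dimensional. A \emph{state} is a nonzero positive semidefinite operator on $A\otimes B$, and we suppress normalization when it plays no role. We write $\Ad_K(X)=KXK^\dagger$, and we abbreviate completely positive to CP. The \emph{fidelity} of a two-qubit state $\omega$ is
\[
F(\omega)=\frac{\bra\Phi\omega\ket\Phi}{\tr\omega},\qquad \ket\Phi=\frac{\ket{00}+\ket{11}}{\sqrt2}.
\]
Separable states have fidelity at most $1/2$. By \cite{HHH98}, a state $\rho$ is distillable if and only if there are $n$ and linear maps $K:A^{\otimes n}\to\C^2$ and $L:B^{\otimes n}\to\C^2$ such that $\Ad_{K\otimes L}(\rho^{\otimes n})$ is entangled. It is \emph{one-copy distillable} if this holds with $n=1$. We write $K_D(\rho)$ for the distillable secret key \cite{HHHO}. Distillable states have positive key.

\subsection{Eigenvalue Ratio}

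\begin{defn}[\textbf{Ratio and Absolute Undistillability}]
The \emph{ratio} of a state $\rho$ of full rank is $r(\rho)=\lambda_{\max}(\rho)/\lambda_{\min}(\rho)$. A state is \emph{absolutely} (one-copy) undistillable if $\Ad_U(\rho)$ is (one-copy) undistillable for every unitary $U$ on $A\otimes B$.
\end{defn}

By \cite[Theorem~2]{JL}, every state with $r(\rho)\le3$ is absolutely one-copy undistillable, and the constant $3$ cannot be increased.

\begin{example}
\label{ex:1}
The Werner state $I-t\,\mathrm{SWAP}$ on $\C^d\otimes\C^d$, with $0\le t<1$, has ratio $(1+t)/(1-t)$. Ratios $2$ and $3$ correspond to $t=1/3$ and $t=1/2$. The state is NPT for $t>1/d$, and \cite{DSSTT,DCLB} conjecture that it is undistillable for $t\le1/2$.
\end{example}

\begin{example}
The thermal state $e^{-H/T}$ of any Hamiltonian $H$ on $A\otimes B$ has ratio at most $e^{2\|H\|/T}$. A dimension-free bound on the ratio thus gives a temperature, depending only on $\|H\|$, above which distillation fails.
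\end{example}

\subsection{Contraction and Zero-Key Criteria}

Both activation results use the following standard observation.

\begin{lem}
\label{lem:contract}
Let $\rho$ be a state on $(A_1\otimes A_2)\otimes(B_1\otimes B_2)$, and let $\beta$ be a state on $A_2\otimes B_2$. There are local linear maps that turn $\rho\otimes\beta^T$ into $\tr_{A_2B_2}[\rho\,(I\otimes\beta)]$.
\end{lem}

\begin{proof}
Alice applies $\sum_i\bra{i,i}$ to her two copies of $A_2$, and Bob does the same with $B_2$.
\end{proof}

Note that $\beta^T$ has the same ratio as $\beta$.

Next, for positive semidefinite $X_0,X_1$ on $A$ and $Y_0,Y_1$ on $B$, define
\begin{equation}
\label{eq:data}
D_{ij}=X_i\otimes Y_j,\qquad p_{ij}=\tr(D_{ij}\rho),\qquad x=\big\|\sqrt{D_{00}}\,\rho\,\sqrt{D_{11}}\big\|_1 .
\end{equation}
The Cauchy--Schwarz inequality gives $x\le\sqrt{p_{00}p_{11}}$.

\begin{fact}[{\cite[Section~4]{BHPTW}}]
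\label{fact:1}
If every tensor power of $\rho$ satisfies $x\le(p_{00}p_{01}p_{10}p_{11})^{1/4}$ for all choices of $X_0,X_1,Y_0,Y_1$, then $K_D(\rho)=0$.
\end{fact}

\begin{defn}[\textbf{Certified States} \cite{Faisal,BHPTW}]
\label{defn:cert}
A state $\rho$ is \emph{certified} if there are a vector $\chi\in H_A\otimes H_B$, a product $\mathcal C$ of two local CP maps, and a Hermiticity-preserving map $\mathcal S$ such that
\begin{enumerate}
\item $\mathcal C(\ket\chi\bra\chi)=\mathcal S(\ket\chi\bra\chi)=\rho$;
\item $\mathcal C+\mathcal S$ and $\mathcal C-\mathcal S$ are CP;
\item $\mathcal S\circ\mathsf T$ is CP, where $\mathsf T$ is the full transpose on $H_A\otimes H_B$.
\end{enumerate}
Let $\Z$ be the closure of the set of normalized certified states.
\end{defn}

\begin{fact}[{\cite[Theorem~1.1 and Proposition~2.3]{BHPTW}}]
\label{fact:2}
Every state in $\Z$ has zero key, and the tensor product of two states in $\Z$ is in $\Z$.
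\end{fact}

\section{Flat States and Stabilizer Protocols}
\label{sec:3}

In this section, Alice's systems consist of qubits, while Bob's are arbitrary. A linear map $K$ between systems of qubits is a \emph{stabilizer map} if the vector $\ket K=\sum_z K\ket z\otimes\ket z$ is a scalar multiple of a stabilizer state. Stabilizer maps are closed under composition and tensor products.

\begin{defn}[\textbf{One-Sided Stabilizer Operation}]
A \emph{one-sided stabilizer operation} is a map $\sum_\ell\Ad_{K_\ell\otimes L_\ell}$ in which each $K_\ell$ is a stabilizer map and each $L_\ell$ is an arbitrary linear map.
\end{defn}

This covers every postselected branch of a protocol with two-way communication in which Alice prepares stabilizer states, applies Clifford gates, measures Pauli operators and discards qubits. Bob may do anything.

\begin{thm}
\label{thm:1}
Let $\rho_1,\dots,\rho_n$ be states of ratio at most $2$. Then every two-qubit state that a one-sided stabilizer operation produces from $\rho_1\otimes\dots\otimes\rho_n$ is separable.
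\end{thm}

\begin{proof}
See Appendix~\ref{app:1}.
\end{proof}

The states may differ from one another, their dimensions are unrestricted, and the probability of success may be arbitrarily small. Since the hypothesis involves only eigenvalues, the conclusion also holds after a global unitary on each copy.

To see why the constant is $2$, scale each state so that $\rho_j=I+\sigma_j$ with $0\preceq\sigma_j\preceq I$. Expanding the product gives one term for each set $T$ of copies, with $\sigma_j$ on $T$ and the identity elsewhere. The weight of this term decreases in $T$, whatever the parties postselect on. So the posterior distribution of $T$ gives an increasing event no more probability than the uniform distribution does. The event that $T$ holds all of Alice's output qubit is increasing, and no-cloning bounds its uniform probability by $1/2$. This keeps the fidelity away from $1$. Since recurrence is itself a stabilizer protocol, the output must in fact be separable.

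\section{Flat States and Secret Key}
\label{sec:4}

We now allow arbitrary protocols. With the notation \eqref{eq:data}, consider the inequality
\begin{equation}
\label{eq:star}
x\le\sqrt{p_{01}p_{10}}\qquad\text{for all }X_0,X_1,Y_0,Y_1\succeq0 .
\end{equation}
Together with $x\le\sqrt{p_{00}p_{11}}$, it implies the inequality in Fact~\ref{fact:1}. Thus, if $K_D(\rho)>0$, some tensor power of $\rho$ violates \eqref{eq:star}.

\begin{thm}
\label{thm:2}
Suppose that some tensor power of $\rho$ violates \eqref{eq:star}, as is the case whenever $K_D(\rho)>0$. Then for every $R>1$ there are an integer $k$ and a state $\beta$ with $r(\beta)\le R$ such that $\rho^{\otimes k}\otimes\beta$ is one-copy distillable.
\end{thm}

\begin{proof}
See Appendix~\ref{app:2}.
\end{proof}

The quantity $x$ is a coherence that can be exposed by a joint unitary on the parties' auxiliary systems. A flat state applies this unitary with a small amplitude, and the amplitude does not depend on the dimension. So the parties can take many copies of $\rho$, which makes the violation of \eqref{eq:star} exponentially large, and pay the small amplitude only once.

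Since the activator can be made as flat as the state that it activates, the two can be merged into a single flat state. This gives the following equivalence.

\begin{cor}
\label{cor:1}
For each $R>1$, the following conditions are equivalent, where states range over all dimensions.
\begin{enumerate}
\item Every state of ratio at most $R$ is undistillable.
\item Every state of ratio at most $R$ has zero key.
\item Every tensor power of every state of ratio at most $R$ satisfies \eqref{eq:star}.
\end{enumerate}
\end{cor}

\begin{proof}
Item 3 implies item 2 by Fact~\ref{fact:1}, and item 2 implies item 1. Suppose that item 3 fails for a state $\rho$ on $A\otimes B$. Take $\beta$ on $A'\otimes B'$ from Theorem~\ref{thm:2}, and scale both states to have smallest eigenvalue $1$. Let $\zeta$ be the block diagonal state on $(A\oplus A')\otimes(B\oplus B')$ that equals $\rho$ on $A\otimes B$, equals $\beta$ on $A'\otimes B'$, and equals the identity on the other two blocks. Then $r(\zeta)\le R$. Local projections turn $\zeta^{\otimes(k+1)}$ into $\rho^{\otimes k}\otimes\beta$, so $\zeta$ is distillable and item 1 fails.
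\end{proof}

\section{Flat States and Activation by Zero-Key States}
\label{sec:5}

In Theorem~\ref{thm:2}, the typical partner of the flat state is a state that yields a key. We now show that, well below the one-copy threshold, a partner with zero key is enough.

Let $N$ be even, and let $\gamma_1,\dots,\gamma_N$ be anticommuting Hermitian involutions on $\mathcal F=\C^{2^{N/2}}$. For $U\subseteq\{1,\dots,N\}$, let $\gamma_U$ be the ordered product of the $\gamma_a$ with $a\in U$. On $\mathcal F\otimes\mathcal F$ define $\eta_a=\gamma_a\otimes\bar\gamma_a$, where the bar is entrywise complex conjugation. The $\eta_a$ are commuting Hermitian involutions with one-dimensional joint eigenspaces, and we call their eigenvalues \emph{labels}. Fix $\lambda=1/6$, and let
\begin{equation}
\label{eq:tau}
\tau_N=\frac12\sum_{\sigma=\pm1}\ \prod_{a=1}^N\frac{I+\sigma\lambda\eta_a}{2}
=2^{-N}\sum_{|U|\text{ even}}\lambda^{|U|}\,\gamma_U\otimes\bar\gamma_U .
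\end{equation}
In words, a uniform sign $\sigma$ is drawn, and the labels are then independent with mean $\sigma\lambda$.

\begin{prop}
\label{prop:1}
For every even $N$, the state $\tau_N$ is certified. In particular, $K_D(\tau_N)=0$.
\end{prop}

\begin{proof}
See Appendix~\ref{app:3}.
\end{proof}

Now we can state the main result of this section.

\begin{thm}
\label{thm:3}
For every $R>1+\sqrt2$ there are an even integer $N$ and a state $\beta$ with $r(\beta)=R$ such that $\tau_N\otimes\beta^{\otimes4}$ is one-copy distillable. In particular, $\tau_N\otimes\beta$ is distillable.
\end{thm}

\begin{proof}
See Appendix~\ref{app:4}.
\end{proof}

The construction splits the $N$ labels into four large blocks of odd size. In each block, the majority of the labels almost surely equals $\sigma$. So all four blocks carry the same sign, although no individual label is informative. One copy of $\beta$ is contracted with each block, and it favors the event that the product of the labels in the block agrees with their majority. This gives the four products a common bias $\theta=(R-1)/(R+1)$ in the direction $\sigma$. The four products determine the Bell state of a pair of qubits, whose fidelity tends to
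\begin{equation}
\label{eq:fid}
\frac{1+6\theta^2+\theta^4}{4(1+\theta^4)}
\end{equation}
as the blocks grow. This exceeds $1/2$ exactly when $\theta>\sqrt2-1$, that is, when $R>1+\sqrt2$. At $R=3$ it equals $41/68$.

\begin{cor}
\label{cor:2}
For every $R\in(1+\sqrt2,3]$, there is an absolutely one-copy undistillable state of ratio $R$ that does not belong to $\Z$.
\end{cor}

\begin{proof}
Take $\beta$ from Theorem~\ref{thm:3}. If $\beta$ were in $\Z$, then $\tau_N\otimes\beta$ would have zero key by Proposition~\ref{prop:1} and Fact~\ref{fact:2}. But it is distillable.
\end{proof}

\section{Discussion: Flat States and Unrestricted Protocols}
\label{sec:6}

Let $R^*$ be the supremum of the ratios that guarantee undistillability in all dimensions. The first question of \cite{JL} is whether $R^*>1$, and an affirmative answer to the second would give $R^*=3$. Our results do not improve the bounds $1\le R^*\le3$. They show that $R^*$ is also the threshold for zero key, that its analogue for one-sided stabilizer operations lies in $[2,3]$, and that its analogue in the presence of certified states is at most $1+\sqrt2$.

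The proof of Theorem~\ref{thm:1} does not extend to arbitrary operations for a specific reason. A stabilizer map has an all-or-nothing property: if a set of copies holds Alice's qubit, then its complement holds nothing. A general map may place the qubit in a superposition of two locations, and either location can then recover it after postselection.

Theorem~\ref{thm:3} does not show that $R^*<3$, because the ratio of $\tau_N$ is large. It does restrict the form of any proof that $R^*>1+\sqrt2$. Such a proof cannot proceed by placing the flat states in a family of undistillable states that is closed under tensor products and contains $\Z$. By Corollary~\ref{cor:1}, a proof that $R^*=3$ would also show that the Werner states of Example~\ref{ex:1} have zero key for all $t<1/2$.

\section{Conclusion}
\label{sec:7}

We have examined what the eigenvalue ratio of a state says about many-copy distillation, independently of the dimension. Ratio at most $2$ excludes distillation whenever one party uses stabilizer operations. For general protocols, the dimension-free thresholds for Bell pairs and for secret key are equal, since arbitrarily flat states activate every state with positive key. Above ratio $1+\sqrt2$, flat states can be activated even by states of zero key, so certified states do not account for all spectra that are safe for one copy.

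\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:1}}
\label{app:1}

We first prove a bound on the fidelity.

\begin{lem}
\label{lem:58}
Under the assumptions of Theorem~\ref{thm:1}, every two-qubit output has fidelity at most $5/8$.
\end{lem}

\begin{proof}
It suffices to consider one term $\Ad_{K\otimes L}$ with $K\neq0$ and nonzero output. Scale the states so that $\rho_j=I+\sigma_j$ with $0\preceq\sigma_j\preceq I$. For $T\subseteq\{1,\dots,n\}$, let $\sigma_T$ be the tensor product with $\sigma_j$ in the positions $j\in T$ and the identity elsewhere. Put
\[
\omega_T=\Ad_{K\otimes L}(\sigma_T),\qquad W(T)=\tr\omega_T .
\]
The output is $\omega=\sum_T\omega_T$. Since $\sigma_{T\cup\{j\}}\preceq\sigma_T$, the function $W$ is decreasing under inclusion.

The vector $\ket K$ is a multiple of a stabilizer state on Alice's output qubit and her input qubits. Let $G_T$ be the group of Pauli operators $P$ on the output qubit, taken modulo phases, such that the stabilizer group contains some $\pm P\otimes Q$ with $Q$ supported on the copies in $T$. The group $G_T$ increases with $T$, and it has order $1$, $2$ or $4$. Define
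\[
\mathcal G=\{T:|G_T|=4\},\qquad \mathcal N=\{T:|G_T|=1\}.
\]
Then $\mathcal G$ is an increasing family and $\mathcal N$ is a decreasing family.

If $T\in\mathcal G$, then $T^c\in\mathcal N$. Otherwise, the stabilizer group would contain $\pm P'\otimes Q'$ with $P'$ nontrivial and $Q'$ supported on $T^c$. It would also contain $\pm P\otimes Q$ with $P$ anticommuting with $P'$ and $Q$ supported on $T$. These two elements would anticommute, which is impossible.

Next we bound the fidelity of each nonzero $\omega_T$. The projector $\ket K\bra K$ is proportional to the sum of the elements of the stabilizer group, and
\[
KXK^\dagger=\tr_{\mathrm{input}}\big[\ket K\bra K\,(I\otimes X^T)\big].
\]
So if $X$ acts as the identity outside $T$, then $KXK^\dagger$ is a linear combination of elements of $G_T$. Consequently, $\omega_T$ is a sum of operators $P\otimes Y_P$ with $P\in G_T$.
\begin{itemize}
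\item If $|G_T|=1$, then $\omega_T=I\otimes Y$, and its fidelity is $1/4$.
\item If $|G_T|=2$, then $\omega_T$ commutes with $P\otimes I$ for a nontrivial Pauli operator $P$. It is therefore separable, and its fidelity is at most $1/2$.
\end{itemize}
Let $\pi$ be the probability distribution on sets $T$ that is proportional to $W$. We obtain
\[
F(\omega)\le\pi(\mathcal G)+\tfrac12\big(1-\pi(\mathcal G)-\pi(\mathcal N)\big)+\tfrac14\pi(\mathcal N)
=\tfrac12+\tfrac12\pi(\mathcal G)-\tfrac14\pi(\mathcal N).
\]

Let $u$ be the uniform distribution on subsets. Harris's inequality \cite{Harris} states that two decreasing functions are nonnegatively correlated under $u$. Applying it to $W$ and the indicators of $\mathcal N$ and of the complement of $\mathcal G$ gives
\[
\pi(\mathcal N)\ge u(\mathcal N),\qquad \pi(\mathcal G)\le u(\mathcal G).
\]
Complementation maps $\mathcal G$ into $\mathcal N$, so $u(\mathcal N)\ge u(\mathcal G)$. Since the two families are disjoint, $u(\mathcal G)\le1/2$. Hence $F(\omega)\le\frac12+\frac14u(\mathcal G)\le\frac58$.
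\end{proof}

Now we prove Theorem~\ref{thm:1}.

\begin{proof}
Suppose that some output $\omega$ is entangled. An entangled state of two qubits violates the reduction criterion \cite{HH99}. So there is a vector $v$ with $\bra v\omega\ket v>\bra v I\otimes\omega_B\ket v$, where $\omega_B$ is Bob's marginal. Write $\ket v=\sqrt2\,(I\otimes L^\dagger)\ket\Phi$. Then $\omega'=\Ad_{I\otimes L}(\omega)$ satisfies $2\bra\Phi\omega'\ket\Phi>\tr\omega'$, so $F(\omega')>1/2$. This step requires no action by Alice.

The parties now apply the recurrence protocol \cite{BBPSSW} to many copies of $\omega'$. In each round, they twirl every pair by $U\otimes\bar U$ with a random Clifford gate $U$. They then apply a bilateral CNOT to two pairs, measure the target pair in the computational basis, and postselect on agreement. With $e=(1-F)/3$, one round changes the fidelity $F$ to
\[
\frac{F^2+e^2}{F^2+2Fe+5e^2},
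\]
and the iterates converge to $1$ from every $F>1/2$. After finitely many rounds, the fidelity exceeds $5/8$. The whole procedure is a one-sided stabilizer operation on finitely many states of ratio at most $2$, which contradicts Lemma~\ref{lem:58}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}
\label{app:2}

\begin{proof}
Let $\delta=(R-1)/(R+1)$. Choose a tensor power of $\rho$ and operators $X_i,Y_j$ with $x>\sqrt{p_{01}p_{10}}$. Both sides of this inequality are multiplicative when we take tensor powers of the state and of the four operators. So we can find $k$ and operators $X_i,Y_j$ such that the data \eqref{eq:data} of $\rho^{\otimes k}$ satisfy
\begin{equation}
\label{eq:gap}
\frac\delta2\,x>(1+\delta)\sqrt{p_{01}p_{10}} .
\end{equation}

Alice applies $\sum_{i=0}^1\ket i\otimes\sqrt{X_i}$, and Bob applies $\sum_{j=0}^1\ket j\otimes\sqrt{Y_j}$. Each party now holds a qubit and a remaining system. With respect to the two qubits, the state has the blocks
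\[
M_{ij,i'j'}=\sqrt{D_{ij}}\,\rho^{\otimes k}\sqrt{D_{i'j'}} .
\]
Put $M=M_{00,11}$, and choose a unitary $U$ with $\tr(UM)=\|M\|_1=x$. Write $U=H_1+iH_2$ with Hermitian contractions $H_1$ and $H_2$. One of them, say $H$, satisfies $|\tr(HM)|\ge x/2$. Replacing $H$ by $-H$ if necessary, we also have
\[
\big|\tr\big((I+\delta H)M\big)\big|\ge\delta\,|\tr(HM)|\ge\frac\delta2\,x .
\]

Let $\beta=(I+\delta H)^T$. Its ratio is at most $(1+\delta)/(1-\delta)=R$. By Lemma~\ref{lem:contract}, local maps turn $\rho^{\otimes k}\otimes\beta$ into the two-qubit state $\omega$ with entries $\omega_{ij,i'j'}=\tr((I+\delta H)M_{ij,i'j'})$. These entries satisfy
\[
|\omega_{00,11}|\ge\frac\delta2\,x,\qquad \omega_{01,01}\le(1+\delta)p_{01},\qquad \omega_{10,10}\le(1+\delta)p_{10}.
\]
The partial transpose of $\omega$ has the principal minor $\omega_{01,01}\omega_{10,10}-|\omega_{00,11}|^2$, which is negative by \eqref{eq:gap}. Hence $\omega$ is entangled.
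\end{proof}

\subsection{Proof of Proposition~\ref{prop:1}}
\label{app:3}

We need some notation for the operators on $\mathcal F\otimes\mathcal F$. Since $N$ is even, there is a Hermitian involution $P$ on $\mathcal F$ that anticommutes with every $\gamma_a$. The $2N$ operators
\[
x_a=\gamma_a\otimes I,\qquad y_a=P\otimes\bar\gamma_a
\]
are anticommuting Hermitian involutions, and their monomials form a basis of all operators. Put $Z_a=ix_ay_a$. A direct calculation gives
\begin{equation}
\label{eq:ZU}
\prod_{a\in U}Z_a=\gamma_U\otimes\bar\gamma_U\qquad\text{when $|U|$ is even.}
\end{equation}
The total parity $\mathcal P=\prod_aZ_a$ anticommutes with every $x_a$ and $y_a$. Let $\Pi=(I+\mathcal P)/2$.

For one mode $a$, we drop the index and let $\mathfrak A$ be the span of $I,x,y,Z$. It has the basis
\[
e_0=\frac{I+Z}2,\qquad e_1=\frac{I-Z}2,\qquad c=\frac{x-iy}2,\qquad c^\dagger .
\]
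Here $Zc=c$, $Zc^\dagger=-c^\dagger$, $cc^\dagger=e_0$ and $c^\dagger c=e_1$.

For a linear map $\phi$ on $\mathfrak A$, let $\phi^{(a)}$ be the map that sends an ordered product $w_1\cdots w_N$, with $w_b$ in the algebra of mode $b$, to $w_1\cdots\phi(w_a)\cdots w_N$. Let $\widehat\phi=\phi^{(1)}\circ\dots\circ\phi^{(N)}$. We write $\phi=[\,s_{00},s_{10};\,s_{01},s_{11};\,\kappa\,]$ for the map
\[
e_0\mapsto s_{00}e_0+s_{10}e_1,\qquad e_1\mapsto s_{01}e_0+s_{11}e_1,\qquad c\mapsto\kappa c,\qquad c^\dagger\mapsto\bar\kappa c^\dagger .
\]

\begin{lem}
\label{lem:mode}
If all $s_{ij}\ge0$ and $|\kappa|^2\le s_{00}s_{11}$, then $\phi^{(a)}$ is CP.
\end{lem}

\begin{proof}
An operator $k=k_0e_0+k_1e_1$ commutes with all other modes, so $\Ad_k$ is the map $[\,|k_0|^2,0;\,0,|k_1|^2;\,k_0\bar k_1\,]^{(a)}$. Sums of such maps give $[\,s_{00},0;\,0,s_{11};\,\kappa\,]^{(a)}$ whenever $|\kappa|^2\le s_{00}s_{11}$. The operators $c^\dagger\mathcal P$ and $c\mathcal P$ also commute with all other modes, and
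\[
\Ad_{c^\dagger\mathcal P}=[\,0,1;\,0,0;\,0\,]^{(a)},\qquad \Ad_{c\mathcal P}=[\,0,0;\,1,0;\,0\,]^{(a)} .
\]
Adding nonnegative multiples of these two maps gives $\phi^{(a)}$.
\end{proof}

Now we prove Proposition~\ref{prop:1}.

\begin{proof}
Put $\mu=\sqrt\lambda$, $p=(1+\lambda)/2=7/12$ and $q=(1-\lambda)/2=5/12$. We will use
\begin{equation}
\label{eq:num}
\lambda=\frac{48}{288}\le\frac{49}{288}=\frac{p^2}2,\qquad \lambda=\frac{24}{144}\le\frac{25}{144}=q^2 .
\end{equation}

\medskip\noindent\textbf{The maps.} Let $\chi$ be the unit vector with $Z_a\chi=\chi$ for all $a$. Let $\mathcal L$ be the map on Alice's operators that sends $\gamma_U$ to $\mu^{|U|}\gamma_U$ for even $|U|$ and to $0$ for odd $|U|$. It is CP, because it is the composition of $\frac12(\mathrm{id}+\Ad_P)$ with the maps
\[
\tfrac{1+\mu}2\,\mathrm{id}+\tfrac{1-\mu}2\Ad_{\gamma_aP},\qquad a=1,\dots,N.
\]
Define $\mathcal M$ in the same way from the $\bar\gamma_a$, and let $\mathcal C=\mathcal L\otimes\mathcal M$.

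Let $\mathcal D=\frac14(\mathrm{id}+\Ad_P)\otimes(\mathrm{id}+\Ad_{\bar P})$. This CP map fixes the monomials that have even degree in the $x_a$ and even degree in the $y_a$, and it annihilates all others. Define
\[
t=[\,p,q;\,q,p;\,\mu\,],\qquad s=[\,p,q;\,-q,0;\,\mu\,].
\]
The map $\widehat t$ multiplies a monomial of degree $k$ by $\mu^k$, so $\mathcal C=\mathcal D\circ\widehat t$. Our certificate is
\[
\mathcal S=\mathcal D\circ\widehat s\circ\Ad_\Pi .
\]
We check the three conditions of Definition~\ref{defn:cert}.

\medskip\noindent\textbf{Condition 1.} The projector $\ket\chi\bra\chi$ is the product of the operators $e_0$ of all modes, and $\Pi\chi=\chi$. Since $s(e_0)=t(e_0)=(I+\lambda Z)/2$, both $\mathcal C$ and $\mathcal S$ send $\ket\chi\bra\chi$ to $\mathcal D\big(\prod_a(I+\lambda Z_a)/2\big)$. This equals $\tau_N$ by \eqref{eq:tau} and \eqref{eq:ZU}.

\medskip\noindent\textbf{Condition 2.} Write $t=f+g$ and $s=f-g$, where
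\[
f=[\,p,q;\,0,p/2;\,\mu\,],\qquad g=[\,0,0;\,q,p/2;\,0\,].
\]
By \eqref{eq:num} and Lemma~\ref{lem:mode}, every $f^{(a)}$ and $g^{(a)}$ is CP. Expanding the products shows that $\widehat t+\widehat s$ and $\widehat t-\widehat s$ are twice the sums of the terms with an even and an odd number of factors $g$, respectively. So both are CP.

The map $\Ad_\Pi+\Ad_{I-\Pi}$ is the projection onto monomials of even degree, and $\mathcal C$ annihilates monomials of odd degree. Therefore
\[
\mathcal C\pm\mathcal S=\mathcal D\circ(\widehat t\pm\widehat s)\circ\Ad_\Pi+\mathcal C\circ\Ad_{I-\Pi},
\]
which is CP. In particular, $\mathcal S$ preserves Hermiticity.

\medskip\noindent\textbf{Condition 3.} Let $\mathsf R$ be the linear map that reverses the order of the factors in each monomial. It is a $*$-antiautomorphism of a full matrix algebra, so $\mathsf R=\mathsf T\circ\Ad_V$ for a unitary $V$. It suffices to show that $\mathcal S\circ\mathsf R$ is CP.

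The map $\mathsf R$ multiplies a monomial of even degree $k$ by $i^k$. As $N$ is even, $\mathsf R(\mathcal P)=\mathcal P$, so $\mathsf R$ commutes with $\Ad_\Pi$. Let $\iota$ be the map on $\mathfrak A$ that multiplies monomials of degree $k$ by $i^k$. It exchanges $e_0$ and $e_1$, and it multiplies $c$ and $c^\dagger$ by $i$. Let $\ell$ be left multiplication by $Z$ on $\mathfrak A$, so that $\widehat\ell$ is left multiplication by $\mathcal P$.

If $X=\Pi X\Pi$, then $X$ is a combination of monomials of even degree, and
\[
\mathsf R(X)=\mathcal P\,\mathsf R(X)=\widehat\ell\big(\widehat\iota(X)\big).
\]
Hence $\mathcal S\circ\mathsf R=\mathcal D\circ\widehat v\circ\Ad_\Pi$, where $v=s\circ\ell\circ\iota$. We compute
\[
v(e_0)=s(-e_1)=qe_0,\qquad v(e_1)=s(e_0)=pe_0+qe_1,\qquad v(c)=i\mu c,\qquad v(c^\dagger)=-i\mu c^\dagger .
\]
So $v=[\,q,0;\,p,q;\,i\mu\,]$, and $\widehat v$ is CP by \eqref{eq:num} and Lemma~\ref{lem:mode}.

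\medskip
Thus $\tau_N$ is certified, and Fact~\ref{fact:2} gives $K_D(\tau_N)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:3}}
\label{app:4}

\begin{proof}
Let $\theta=(R-1)/(R+1)$, so that $\sqrt2-1<\theta<1$. Let $m\ge3$ be odd, put $N=4m$, and split $\{1,\dots,N\}$ into four blocks $I_1,\dots,I_4$ of size $m$.

\medskip\noindent\textbf{The registers.} The even products of the $\gamma_a$ with $a\in I_k$ span a copy of the algebra of $d\times d$ matrices, where $d=2^{(m-1)/2}$. Let $\Gamma_k$ be $\gamma_{I_k}$ multiplied by a phase that makes it a Hermitian involution. Since $m$ is odd, the four $\Gamma_k$ anticommute, and they generate a copy of the $4\times4$ matrices. These five matrix algebras commute with one another, and $4d^4=\dim\mathcal F$. Hence a local unitary identifies $\mathcal F$ with
\[
\C^4\otimes(\C^d)^{\otimes4}.
\]
The $\Gamma_k$ act on the first factor, and the even products in block $k$ act on the $k$th copy of $\C^d$, in the same way for each $k$. Bob uses the complex conjugate identification.

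\medskip\noindent\textbf{The flat state.} Define
\[
\xi_k=\prod_{a\in I_k}\eta_a=\Gamma_k\otimes\bar\Gamma_k,\qquad
s_k=\sgn\Big(\sum_{a\in I_k}\eta_a\Big),\qquad h_k=s_k\xi_k .
\]
Both $s_k$ and $\xi_k$ are odd functions of the labels in block $k$. So $h_k$ is a combination of even products of these labels, and it acts only on the $k$th pair of registers $\C^d\otimes\C^d$. There it equals a fixed Hermitian involution $h$, which has both eigenvalues $\pm1$. Let $\beta=(I+\theta h)^T$. Its ratio is $(1+\theta)/(1-\theta)=R$.

\medskip\noindent\textbf{The output.} By Lemma~\ref{lem:contract}, local maps turn $\tau_N\otimes\beta^{\otimes4}$ into the state
\[
\omega=\tr_{\mathrm{blocks}}\Big[\tau_N\prod_{k=1}^4(I+\theta h_k)\Big]
\]
on $\C^4\otimes\C^4$. The operator in brackets is a polynomial in the $\eta_a$. Each monomial in the $\eta_a$ is a product of some of the $\xi_k$ with one even monomial from each block. The partial trace annihilates it unless all four even monomials are trivial. So $\omega$ is a function of $\xi_1,\dots,\xi_4$, whose joint eigenspaces in $\C^4\otimes\C^4$ are one-dimensional. Its eigenvalue at $z\in\{\pm1\}^4$ is
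\[
w_m(z)=\E\Big[\mathbf 1\{\xi=z\}\prod_{k=1}^4(1+\theta z_ks_k)\Big],
\]
where the labels have the distribution described after \eqref{eq:tau}. Reversing all labels shows that $w_m(z)=w_m(-z)$.

Conditional on $\sigma$, Hoeffding's inequality gives $\Pr(s_k\ne\sigma)\le e^{-m\lambda^2/2}$, and the $\xi_k$ are independent with mean $(\sigma\lambda)^m$. Therefore
\begin{equation}
\label{eq:limit}
\lim_{m\to\infty}w_m(z)=\frac1{32}\Big[\prod_{k=1}^4(1+\theta z_k)+\prod_{k=1}^4(1-\theta z_k)\Big].
\end{equation}

\medskip\noindent\textbf{The qubits.} The operator $Q=\Gamma_1\Gamma_2\Gamma_3\Gamma_4$ is a traceless Hermitian involution on $\C^4$. Alice projects onto the $+1$ eigenspace of $Q$, and Bob projects onto that of $\bar Q$. Each is left with a qubit, and $\xi_1\xi_2\xi_3\xi_4=1$ on the resulting space.

On Alice's qubit, $i\Gamma_1\Gamma_2$ and $i\Gamma_1\Gamma_3$ are anticommuting Hermitian involutions. Hence the joint eigenvectors of $\xi_1\xi_2$ and $\xi_1\xi_3$ form a Bell basis. Since $w_m$ is even, the projected state is diagonal in this basis, with the weights
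\[
w_m(1,1,1,1),\qquad w_m(1,1,-1,-1),\qquad w_m(1,-1,1,-1),\qquad w_m(1,-1,-1,1).
\]
By \eqref{eq:limit}, the first weight tends to $[(1+\theta)^4+(1-\theta)^4]/32$, and each of the others tends to $2(1-\theta^2)^2/32$. The normalized weight of the first Bell state thus tends to \eqref{eq:fid}. This limit exceeds $1/2$ if and only if $\theta^4-6\theta^2+1<0$, which holds because $3-2\sqrt2<\theta^2<1$. So the projected state is entangled for all sufficiently large odd $m$.
\end{proof}

\end{document}
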